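\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Pascal Determinants Modulo a Prime\\ and the Conjectures of Bacher and Chapman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the characteristic polynomial of the $n\times n$ symmetric Pascal
matrix modulo $p$, for every $n$ and every prime $p$, by a recursion on the
base-$p$ digits of $n$. When $n$ is the integer nearest to one third of a power
of $p\neq3$, we show that the eigenvalues are given by the $p$-power torsion
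points of the Fermat cubic. These results prove the conjectures on this
polynomial that Bacher and Chapman published in 2004. We also answer their
question about the Jordan blocks in characteristic two, and we show that the
polynomial is irreducible over the rationals whenever $3n-1$ is prime. The
proof of the recursion resembles the corner reduction and the cofactor ansatz that Du, Koutschan,
Thanatipanonda and Wong used for binomial determinants with signed Kronecker
deltas.
\end{abstract}

\section{Introduction and History}

This story concerns one matrix and a weight placed on its diagonal. For
$n\geq0$ let
\[
 P(n):=\left(\binom{i+j}{i}\right)_{0\leq i,j<n},
 \qquad \chi_n(t):=\det\bigl(tI-P(n)\bigr).
\]
The coefficient of $z^j$ in $\det(I+zP(n))$ counts the cyclically symmetric
plane partitions in an $n\times n\times n$ box with $j$ cubes on the main
diagonal. In 1979 Andrews~\cite{A} obtained the total,
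\begin{equation}\label{eq:andrews}
 \det\bigl(I+P(n)\bigr)=\prod_{i=0}^{n-1}\frac{(3i+2)\,(3i)!}{(n+i)!}.
\end{equation}
Ciucu, Eisenk\"olbl, Krattenthaler and Zare~\cite{CEKZ} later evaluated
$\chi_n$ at the remaining sixth roots of unity.

Then Bacher and Chapman~\cite{BC} discovered that the whole polynomial becomes
accessible modulo a prime $p$. Let $q>1$ be a power of $p$, and let
$\eps\in\{-1,0,1\}$ be congruent to $q$ modulo $3$. They proved that
\begin{equation}\label{eq:BC}
 \chi_{q-k}(t)\equiv(t^3-1)^{(q-\eps)/3-k}\,(t-1)^{\eps}\,
 \det\bigl(t^2I+P(k)\bigr)\pmod p
\end{equation}
for $0\leq k\leq q/2$. Exponents may be negative, so such congruences are read
in $\mathbb F_p(t)$. Every $n$ has the form $q-k$ when $p=2$, but not when $p$
is odd. Table~\ref{tab:old} summarizes this history.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
Quantity & Range & Reference & Year\\ \hline
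$\chi_n(-1)$ & all $n$ & \cite{A} & 1979\\
$\chi_n(t)$ with $t^6=1$ & all $n$ & \cite{CEKZ} & 2001\\
$\chi_n(t) \bmod p$ & $q/2\leq n\leq q$ & \cite{BC} & 2004\\
$\chi_n(t) \bmod 2$ & all $n$ & \cite{BC} & 2004
\end{tabular}
\caption{Earlier evaluations.}\label{tab:old}
\end{table}

The first section of \cite{BC} leaves three conjectures, two further
conjectural observations and a question. In our notation they read as follows.
\begin{itemize}
\item[(A)] For each $k$ there is a monic $c_k\in\Z[t]$ of degree $4k$, with
 $t^{4k}c_k(1/t)=c_k(t)$, such that for every prime power $q\geq2k$,
 \[
  \chi_{q+k}(t)\equiv(t^3-1)^{(q-\eps)/3-k}\,(t-1)^{\eps}\,c_k(t)\pmod p.
 \]
\item[(B)] These polynomials satisfy
 $c_k(t)\equiv(t+1)^{3k}\det(tI+P(k))\pmod3$.
\item[(C)] If $q=3m-1$, then $\chi_m(t)\equiv(t+1)^m$ and
 $\chi_{2m-1}(t)\equiv(t+1)^m(t-1)^{m-1}\pmod p$.
\item[(D)] If $q=3m-1$, then $P(m)$ has a single Jordan block modulo $p$.
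 Moreover, for $k=2m-1$, the matrix
 $\bigl(\binom{i+j+2k}{i+k}\bigr)_{0\leq i,j<2m}$ has characteristic
 polynomial $(t+1)^{2m}$ modulo $p$.
\item[(E)] What are the sizes of the Jordan blocks of the nilpotent matrix
 $I-P(n)^3$ over $\mathbb F_2$?
\end{itemize}
We are not aware of an earlier solution to any of these. We settle all of them,
and we go further in two directions: the recursion is found for every prime,
and (C) is extended to every power of a prime other than $3$. See
Table~\ref{tab:new}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Result & Proposed & Proved in\\ \hline
$\chi_n \bmod p$ for all $n$ and $p$ & here & Theorem~\ref{thm:digits}, Corollary~\ref{cor:rec}\\
(A), (B) & \cite{BC} & Corollary~\ref{cor:AB}\\
Spectrum of $P((q-\eps)/3)$ for $p\neq3$ & here & Theorem~\ref{thm:third}\\
(C), (D) & \cite{BC} & Corollary~\ref{cor:CD}\\
Irreducibility for $3n-1$ prime & here & Corollary~\ref{cor:irr}\\
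(E) & \cite{BC} & Theorem~\ref{thm:jordan}
\end{tabular}
\caption{Results of this paper.}\label{tab:new}
\end{table}

Our proof of the recursion resembles an argument of Du, Koutschan, Thanatipanonda and
Wong~\cite{DKTW}, whose two families of determinants contain
$\det(P(n)\pm I)$. They multiply a matrix by triangular matrices until a
smaller member of the family, \emph{with a different weight on its Kronecker
deltas}, appears in a corner. They then control what is left over through the
linear system for the normalized cofactors, following Zeilberger's
ansatz~\cite{Z}. Our arguments differ in three ways.
\begin{itemize}
\item In \cite{DKTW} the weight changes from $\pm1$ to $\mp1$. We run the ansatz
 on $q\times q$ blocks, and the weight changes by a rational substitution.
\item For (C) and (D) we describe the eigenvectors by sections
 of a line bundle on an elliptic curve, in place of guessed recurrences.
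\item For (E) determinants are not enough, so we reduce a bordered matrix over
 a local ring.
\end{itemize}
None of the proofs relies on a computer.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:digits} proves the
recursion, Section~\ref{sec:third} treats the sizes near $q/3$, and
Section~\ref{sec:jordan} determines the Jordan form modulo $2$.

\section{Preliminaries}\label{sec:prelim}

Let $\K$ be an algebraic closure of $\mathbb F_p$. Let $\omega\in\K$ be a
primitive cube root of unity if $p\neq3$, and put $\omega=1$ if $p=3$. Empty
determinants equal $1$.

\subsection{Useful Properties of Pascal Matrices}

With $L=\bigl(\binom ij\bigr)_{0\leq i,j<n}$ and $S=\diag((-1)^i)$ we have
$P(n)=LL^\top$ and $L^{-1}=SLS$. Hence $\det P(n)=1$, and
\begin{equation}\label{eq:inverse}
 P(n)^{-1}=SL^\top LS\quad\text{is similar to }P(n).
\end{equation}

Let $T$ be the reduction of $P(q)$ modulo $p$. Let $V$ be the space of forms of
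degree $q-1$ in $\K[X_1,X_2,X_3]/(X_1+X_2+X_3)$, with subscripts read modulo $3$.
We identify a vector $(f_0,\dots,f_{q-1})\in\K^q$ with the form
\[
 F=\sum_{j=0}^{q-1}f_j\,(-X_1)^jX_3^{q-1-j}.
\]
Thus $X_1^n$ divides $F$ exactly when the first $n$ coordinates vanish, and
$X_3^{q-n}$ divides $F$ exactly when all the other coordinates vanish. The next
lemma is essentially in \cite{BC}; we include the short proof.

\begin{lemma}\label{lem:T}
The following hold over $\K$.
\begin{itemize}
\item[(a)] If the infinite Pascal matrix is cut into $q\times q$ blocks, its
 $(a,b)$-block is $\binom{a+b}aT$.
\item[(b)] $TF=F(X_3,X_1,X_2)$ for $F\in V$. In particular $T^3=I$.
\item[(c)] Let $k\leq q/2$. The upper left $k\times k$ corners of $T$ and $T^2$
 are $P(k)$ and $0$. Their lower right corners are $0$ and $P(k)$, the latter
 with rows and columns reversed.
\item[(d)] The characteristic polynomial of $T$ is
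 $(t-1)^{m_1}(t-\omega)^{m_\omega}(t-\omega^2)^{m_{\omega^2}}$, where
 $m_1=(q+2\eps)/3$ and $m_\omega=m_{\omega^2}=(q-\eps)/3$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lucas' congruence. For (b), observe that
\[
 \sum_i\binom{i+j}i\xi^i=(1-\xi)^{-j-1}\equiv(1-\xi)^{q-1-j}\pmod{p,\ \xi^q}.
\]
Put $\xi=-X_1/X_3$ and use $(-1)^{q-1}=1$ in $\K$. This shows that $T$ sends
$(-X_1)^jX_3^{q-1-j}$ to $(-X_3)^jX_2^{q-1-j}$.

The same formula gives $T_{ij}=0$ for $i+j\geq q$. Exchanging $X_1$ and $X_3$
reverses the basis and conjugates $T$ into $T^2$. This proves (c).

If $p=3$, then $T$ is unipotent. Otherwise the forms
$u_\pm=X_1+\omega^{\pm1}X_2+\omega^{\mp1}X_3$ give an eigenbasis
$u_+^ju_-^{q-1-j}$ with eigenvalues $\omega^{2j-q+1}$, and (d) follows.
\end{proof}

\subsection{Three-Term Relations}

The next lemma uses the identity $X_1^q+X_2^q+X_3^q=0$ as a syzygy. This device
is familiar from Hilbert--Kunz theory; see \cite{Han,BK}. Forms of negative
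degree are zero.

\begin{lemma}\label{lem:syz}
Let $1\leq k\leq q$, and let $f_1,f_2,f_3$ be forms of degree $k-1$ with
$\sum_iX_i^{q-k}f_i=0$. There is a form $C$ of degree $3k-q-1$ such that
\begin{equation}\label{eq:cross}
 f_{i+1}X_{i+2}^k-f_{i+2}X_{i+1}^k=C\,X_i^{q-k}\qquad(i=1,2,3),
\end{equation}
and the linear map $(f_1,f_2,f_3)\mapsto C$ is injective.

Consequently, if $U\subseteq V$ is the space of multiples of $X_1^{q-k}$, then
the sum $U+TU+T^2U$ is direct when $3k\leq q$, and it equals $V$ when
$3k\geq q$.
\end{lemma}

\begin{proof}
Both $(f_i)_i$ and $(X_i^k)_i$ are orthogonal to $(X_i^{q-k})_i$. Their cross
product is therefore a multiple of that vector. The multiplier $C$ is a
polynomial because the $X_i$ are pairwise coprime. If $C=0$, the same reasoning
shows that $(f_i)_i$ is $(X_i^k)_i$ times a form of degree $-1$, so it is zero.

The spaces $U,TU,T^2U$ have dimension $k$, and we have shown that their
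relations form a space of dimension at most $\max(3k-q,0)$. This gives the last
statement.
\end{proof}

\subsection{The Cofactor Ansatz}

Let $(a_{ij})_{0\leq i,j\leq d}$ have determinant $\Delta_{d+1}$ and leading
$d\times d$ minor $\Delta_d\neq0$. Let $\gamma_0,\dots,\gamma_d$ be the cofactors
of the last row, divided by $\Delta_d$. Laplace expansion gives
\begin{equation}\label{eq:ansatz}
 \gamma_d=1,\qquad \sum_{j}a_{ij}\gamma_j=0\quad(i<d),\qquad
 \sum_ja_{dj}\gamma_j=\frac{\Delta_{d+1}}{\Delta_d}.
\end{equation}
This is the system on which \cite{Z,DKTW} are based. Since it consists of
rational identities, it remains valid when commuting matrices are substituted
for the variables, provided that $\Delta_d$ stays invertible.

\section{Closed Forms for $\chi_{dq\pm k}(t)$}\label{sec:digits}

In this section we remove the leading digit $d$ from the size of the matrix.
Write $\chi_d(t,x):=\det(tI-xP(d))$. For $d\geq1$ define
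\[
 N_d(t):=\det\bigl(t^3I-P(d)^3\bigr),\qquad
 \Phi_d^\pm(t,x):=\chi_{d\pm1}(t,x)\,\det\bigl(t^2I+txP(d)+x^2P(d)^2\bigr).
\]
Reduce $\Phi_d^\pm$ modulo $x^3-1$, and let $\alpha_d^\pm,\beta_d^\pm\in\Z[t]$
be the coefficients of $x^0$ and of $x^{\pm1}$, where $x^{-1}=x^2$. These
polynomials do not depend on $p$. The first ones are
\[
\begin{array}{c|c|c|c|c}
 d&\alpha_d^-&\beta_d^-&\alpha_d^+&\beta_d^+\\ \hline
 1&t^2&1&t^4-2t&1-2t^3\\
 2&t^5-5t^2&5t^3-1&t^7-43t^4+6t&-6t^6+43t^3-1
\end{array}
\]

\begin{theorem}\label{thm:digits}
For every $d\geq1$ and $0\leq k\leq q/2$,
\[
 \chi_{dq\pm k}(t)\equiv N_d(t)^{(q-\eps)/3-k}\,\chi_d(t)^{\eps}\,
 \det\bigl(\alpha_d^\pm(t)I+\beta_d^\pm(t)P(k)\bigr)\pmod p.
\]
\end{theorem}

\begin{proof}
Put $a_{ij}(t,x)=t\delta_{ij}-x\binom{i+j}i$. By Lemma~\ref{lem:T}(a), the matrix
$tI-P(dq)$ consists of the commuting blocks $a_{ij}(t,T)$. Hence
Lemma~\ref{lem:T}(d) gives
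\begin{equation}\label{eq:dq}
 \chi_{dq}(t)=\det\chi_d(t,T)=N_d(t)^{(q-\eps)/3}\chi_d(t)^\eps
\end{equation}
over $\K(t)$. In particular $\chi_d(t,T)$ is invertible. We also have
\[
 \chi_d(t,x)\det\bigl(t^2I+txP(d)+x^2P(d)^2\bigr)=\det\bigl(t^3I-x^3P(d)^3\bigr).
\]
Since $T^3=I$, it follows that
\[
 Y^\pm:=\chi_{d\pm1}(t,T)\,\chi_d(t,T)^{-1}=\Phi_d^\pm(t,T)/N_d(t).
\]

For the upper sign, let $\gamma_j(t,x)$ solve \eqref{eq:ansatz} for the entries
$a_{ij}(t,x)$. Multiply $tI-P((d+1)q)$ on the right by the block matrix that
agrees with the identity except in its last block column, which is
$(\gamma_j(t,T))_{0\leq j\leq d}$. This multiplier is upper unitriangular, so no
leading principal minor changes. By \eqref{eq:ansatz}, the last block column of
the product is $(0,\dots,0,Y^+)$. Thus $\chi_{dq+k}/\chi_{dq}$ is the
determinant of the upper left $k\times k$ corner of $Y^+$. By
Lemma~\ref{lem:T}(c), that corner is $(\alpha_d^+I+\beta_d^+P(k))/N_d$.

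For the lower sign, Cramer's rule shows that $Y^-$ is the last diagonal block
of $(tI-P(dq))^{-1}$. By Jacobi's theorem on complementary minors,
$\chi_{dq-k}/\chi_{dq}$ is the determinant of the lower right $k\times k$ corner
of $Y^-$. By Lemma~\ref{lem:T}(c), that corner is
$(\alpha_d^-I+\beta_d^-P(k))/N_d$ with rows and columns reversed.

In both cases \eqref{eq:dq} completes the proof.
\end{proof}

The case $d=1$ with the lower sign is \eqref{eq:BC}. As a check on a new case,
$q=3$, $d=2$ and $k=1$ give $\chi_5\equiv t^5+5t^3-5t^2-1\pmod 3$. This agrees
with $\chi_5=t^5-99t^4+626t^3-626t^2+99t-1$.

\begin{corollary}\label{cor:rec}
For every prime $p$ and every $n\geq1$, the polynomial $\chi_n \bmod p$ is
obtained from $\chi_0,\dots,\chi_{\lfloor p/2\rfloor+1}$ by at most
$\log_p(2n)$ applications of Theorem~\ref{thm:digits}.
\end{corollary}

\begin{proof}
If $n>p/2$, choose $q$ with $q/2<n\leq pq/2$. Then $n=dq\pm k$ with
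$1\leq d\leq p/2$ and $0\leq k\leq q/2$. The determinant in the theorem is
$\chi_k(\alpha_d^\pm,-\beta_d^\pm)$, and the next step uses a smaller power of
$p$.
\end{proof}

\begin{corollary}\label{cor:AB}
Statements \textup{(A)} and \textup{(B)} hold with
\[
 c_k(t)=\det\bigl((t^4-2t)I+(1-2t^3)P(k)\bigr).
\]
The multiplicative order of every eigenvalue of $P(n)$ modulo $3$ is a power
of $2$.
\end{corollary}

\begin{proof}
The congruence in (A) is the case $d=1$ with the upper sign. Clearly $c_k$ is
monic of degree $4k$. Passing to $t^{4k}c_k(1/t)$ exchanges $t^4-2t$ and
$1-2t^3$. By \eqref{eq:inverse} and $\det P(k)=1$, this does not change the
determinant.

Modulo $3$ we have $t^4-2t\equiv t(t+1)^3$ and $1-2t^3\equiv(t+1)^3$, which
gives (B). So every eigenvalue of $P(q\pm k)$ modulo $3$ is $\pm1$, $-\mu$ or a
square root of $-\mu$, where $\mu$ is an eigenvalue of $P(k)$. The last claim
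follows by induction.
\end{proof}

\section{Closed Forms for $\chi_{(q\pm1)/3}(t)$}\label{sec:third}

Throughout this section $p\neq3$ and $n=(q-\eps)/3$. When $q=p$ this size is
below the range of the recursion, so another argument is required. It has three
steps.
\begin{itemize}
\item We rewrite the system $(\lambda I-P(n))f=0$ as a set of local conditions
 on the Fermat cubic (Lemma~\ref{lem:bounded}).
\item We identify its solutions with sections of the $q$-th power of a line
 bundle of degree zero (Lemma~\ref{lem:sections}). Such sections force a point
 to be $q$-torsion (Lemma~\ref{lem:torsion}).
\item We treat the values $\lambda^3=-1$ separately (Lemma~\ref{lem:special}).
\end{itemize}

\subsection{The Linear System on the Fermat Cubic}

Fix $\lambda\in\K^\times$; the value $0$ is never an eigenvalue. Call
$(F_1,F_2,F_3)\in V^3$ \emph{admissible} if
\[
 X_i^{q-n}\mid F_i\quad\text{and}\quad X_i^n\mid F_{i+1}-\lambda F_{i+2}
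 \qquad(i=1,2,3),
\]
and \emph{cyclic} if $TF_i=F_{i-1}$ for all $i$. A form $F$ represents a
solution of $P(n)f=\lambda f$ exactly when $X_3^{q-n}\mid F$ and
$X_1^n\mid TF-\lambda F$. Hence $F\mapsto(T^2F,TF,F)$ identifies the
$\lambda$-eigenspace of $P(n)$ with the space of cyclic admissible triples.

Let $\EE$ be the curve $x_1^3+x_2^3+x_3^3=0$ over $\K$, with origin
$O=(1:-1:0)$, and put $X_i=x_i^3$. We use the following standard facts
\cite[Chapters III and V]{Sil}.
\begin{itemize}
\item Three points, counted with multiplicity, are collinear exactly when their
 sum is $O$. The $3$-torsion points are the nine flexes, given by
 $x_1x_2x_3=0$.
\item A divisor of degree zero on an elliptic curve is principal exactly when
 its sum is the origin.
\item The points of $\EE$ killed by $q$ form the trivial group if
 $p\equiv2\pmod3$, and a cyclic group of order $q$ if $p\equiv1\pmod3$.
\end{itemize}
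Define automorphisms of $\EE$ by sending $(x_1:x_2:x_3)$ to
\[
 \kappa:\ (x_3:x_1:x_2),\qquad \eta:\ (x_1:\omega x_2:\omega^2x_3),\qquad
 \theta:\ (x_1:x_2:\omega x_3).
\]
The maps $\kappa$ and $\eta$ have no fixed point on $\EE$, so they are
translations. They generate the translations by the flexes. The map $\theta$
is a group automorphism with $1+\theta+\theta^2=0$. Note that $TF=F\circ\kappa$.

Call a triple $G=(G_1,G_2,G_3)$ of rational functions on $\EE$ \emph{bounded} if
it has no poles outside the flexes and if, at every flex with $x_i=0$,
\[
 \ord G_i\geq q,\qquad \ord(G_{i+1}-\lambda G_{i+2})\geq0,\qquad
 \ord G_{i+2}\geq-q.
\]

\begin{lemma}\label{lem:bounded}
If $(F_1,F_2,F_3)$ is admissible, then the functions
$G_i=F_i/(x_1x_2x_3)^{q-1}$ form a bounded triple. If $\eps=1$, then every
bounded triple invariant under $\eta$ and $\theta$ arises in this way.
\end{lemma}

\begin{proof}
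At a flex with $x_i=0$, the coordinate $x_i$ vanishes simply. The three orders
are therefore at least $q+1+\eps$, $1-\eps$ and $1-q$.

Conversely, let $q=3n+1$. Functions invariant under $\eta$ and $\theta$ are
rational functions of $X_1/X_3$, so their orders at the flexes are multiples of
$3$. The three bounds thus improve to $3n+3$, $0$ and $-3n$. This says that the
$F_i=(X_1X_2X_3)^nG_i$ are forms and that they are admissible.
\end{proof}

\subsection{Sections and Torsion Points}

Let $\tau$ be the unique $q$-th root of $\lambda$. We say that a point
$Q=(1:\tau:\nu)$ of $\EE$ is \emph{attached} to $\lambda$. The attached points
form one $\theta$-orbit, which has three elements unless $\lambda^3=-1$.

For a variable point $R=(x_1:x_2:x_3)$ write $R+Q=(y_1:y_2:y_3)$. The $y_i$ are
sections of the pullback $\mathcal M$ of $\mathcal O(1)$ under translation by
$Q$. The quotients $r_i=y_i/x_i$ are then rational sections of the line bundle
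$\LL_Q=\mathcal M\otimes\mathcal O(-1)$, which has degree zero.

At the flex $R=\eta^j\kappa O=(0:\omega^j:-\omega^{2j})$ we have
$R+Q=\eta^j\kappa Q=(\nu:\omega^j:\omega^{2j}\tau)$. From this and its images
under $\kappa$ we obtain
\begin{equation}\label{eq:flex}
 \tau r_{i+1}+r_{i+2}=0\qquad\text{at every flex with }x_i=0.
\end{equation}
(This is a special case of the relations that define the Sklyanin
algebras~\cite{ATV}.) For a bounded triple $G$ put
\[
 s_Q(G):=r_1^qG_1+r_2^qG_2+r_3^qG_3.
\]

\begin{lemma}\label{lem:sections}
For every bounded $G$, the expression $s_Q(G)$ is a global section of
$\LL_Q^q$. If $\lambda^3\neq-1$, then
$G\mapsto\bigl(s_{\theta^jQ}(G)\bigr)_{j=0,1,2}$ is a bijection from the bounded
triples onto $\bigoplus_jH^0\bigl(\EE,\LL_{\theta^jQ}^q\bigr)$.
\end{lemma}

\begin{proof}
Away from the flexes all terms are regular. At a flex with $x_i=0$, choose a
local parameter $u$. Since $\lambda=\tau^q$,
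\begin{equation}\label{eq:local}
 s_Q(G)=(ur_i)^q\cdot\frac{G_i}{u^q}
 +r_{i+1}^q\cdot(G_{i+1}-\lambda G_{i+2})
 +\Bigl(\frac{\tau r_{i+1}+r_{i+2}}u\Bigr)^q\cdot u^qG_{i+2}.
\end{equation}
In each term the first factor is regular, by \eqref{eq:flex}. The second
factors are all regular exactly when $G$ satisfies the bounds at this flex.
This proves the first claim.

Now let $\lambda^3\neq-1$. The three points $R+\theta^jQ$ are distinct and their
sum is $3R$. Hence the determinant of their coordinates vanishes exactly at the
nine flexes. It is a section of a line bundle of degree $9$, so these zeros are
simple.

Dividing by $x_1x_2x_3$, we see that the $3\times3$ matrix formed by the $r_i$
for the three points $\theta^jQ$ has a regular determinant without zeros. At a
flex, the columns $ur_i$, $r_{i+1}$ and $(\tau r_{i+1}+r_{i+2})/u$ are regular
and have the same determinant. So the three equations for $G$, taken in the
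form \eqref{eq:local} at the flexes, are invertible over every local ring of
$\EE$. The bijection follows.
\end{proof}

\begin{lemma}\label{lem:torsion}
If $G$ comes from a cyclic admissible triple and $s_Q(G)\neq0$, then $qQ=O$.
\end{lemma}

\begin{proof}
A nonzero section of a line bundle of degree zero has no zeros. Let $(g,\ell)$
be either $(\eta,x_3)$ or $(\kappa,x_1+x_2+x_3)$. In both cases the line
$\ell=0$ cuts out the $g$-orbit of $O$. Consider the rational function
\[
 h=s_Q(G)\Bigl(\frac{\ell(x)}{\ell(y)}\Bigr)^q=\sum_i\rho_i^qG_i,\qquad
 \rho_i=\frac{y_i/\ell(y)}{x_i/\ell(x)}.
\]
The map $g$ commutes with translation by $Q$. For $g=\eta$, every $\rho_i$ and
every $G_i$ is invariant. For $g=\kappa$, both families are shifted cyclically
in the same way.

Thus $h$ descends to the unramified quotient $\EE/\langle g\rangle$, where its
divisor is $q[O]-q[-Q]$. It follows that $qQ$ lies in the $g$-orbit of $O$. The
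two orbits meet only in $O$.
\end{proof}

\begin{lemma}\label{lem:special}
If $\lambda$ is an eigenvalue of $P(n)$ over $\K$ and $\lambda^3=-1$, then
$\lambda=-1$, and the eigenspace has dimension one.
\end{lemma}

\begin{proof}
Here $Q=\eta^jO$ for some $j$, so $R+Q=\eta^jR$. Put
$\zeta=\omega^{jq}=-\lambda$. Then $s_Q(G)$ is the function
$G_1+\zeta G_2+\zeta^2G_3$, which is constant by Lemma~\ref{lem:sections}. So
each eigenvector satisfies
\[
 F_1+\zeta F_2+\zeta^2F_3=C_0\,(x_1x_2x_3)^{q-1}
\]
for a constant $C_0$. Applying $T$ gives $\zeta C_0=C_0$.

Suppose that $\eps=1$. By Lemma~\ref{lem:syz} with $k=n$, the constant $C_0$
vanishes only for the zero triple. Hence $\zeta=1$, and $C_0$ determines the
eigenvector.

Suppose that $\eps=-1$. The substitution $x_3\mapsto\omega x_3$ fixes the
left-hand side and multiplies the right-hand side by $\omega$, so $C_0=0$. Apply
Lemma~\ref{lem:syz} with $k=n$ to $f_i=\zeta^{i-1}F_i/X_i^{q-n}$. The form $C$
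is now a constant, and it determines the eigenvector. The cyclic substitution
sends $f_i$ to $\zeta f_{i-1}$, so \eqref{eq:cross} gives $\zeta C=C$. Again
$\zeta=1$.
\end{proof}

\subsection{The Spectrum}

\begin{theorem}\label{thm:third}
Let $q$ be a power of a prime $p\neq3$, and let $n$ be the integer nearest to
$q/3$.
\begin{itemize}
\item[(a)] If $p\equiv2\pmod3$, then $P(n)$ modulo $p$ has a single Jordan
 block, with eigenvalue $-1$.
\item[(b)] If $p\equiv1\pmod3$, then $P(n)$ has $n$ distinct eigenvalues in
 $\K$. They are the values of $x_2/x_1$ at the points $Q\neq O$ of the Fermat
 cubic with $qQ=O$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda$ be an eigenvalue with $\lambda^3\neq-1$, and let $Q$ be attached to
it. By Lemma~\ref{lem:sections}, an eigenvector has $s_{\theta^jQ}(G)\neq0$ for
some $j$. Lemma~\ref{lem:torsion} then shows that
\begin{equation}\label{eq:forward}
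 Q\neq O\quad\text{and}\quad qQ=O.
\end{equation}
No such point exists if $p\equiv2\pmod3$. Together with
Lemma~\ref{lem:special}, this proves (a).

Now let $p\equiv1\pmod3$, so that $q=3n+1$. The $3n$ points satisfying
\eqref{eq:forward} are not flexes. They form $n$ orbits under $\theta$, and
$x_2/x_1$ takes a different value on each orbit. The Frobenius map permutes
these points. It therefore suffices to show that $\lambda=\tau^q$ is an
eigenvalue for each such point $Q=(1:\tau:\nu)$.

Choose a function on $\EE/\langle\eta\rangle$ with divisor $q[O]-q[-Q]$, and let
$h$ be its pullback to $\EE$. Then $s=hr_3^q$ is a nonzero global section of
$\LL_Q^q$. By Lemma~\ref{lem:sections} there is a bounded triple $G$ with
\[
 s_Q(G)=s,\qquad s_{\theta Q}(G)=s_{\theta^2Q}(G)=0.
\]
Divide each of these equations by the $q$-th power of its own $r_3$. The result
is a nonsingular linear system with $\eta$-invariant coefficients, so $G$ is
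invariant under $\eta$.

The triple $G\circ\theta$ is also bounded. For any attached point $Q'$, the
vector $(r_i)_i$ for $\theta Q'$ at $\theta R$ is proportional to the vector
$(r_i)_i$ for $Q'$ at $R$. Hence $s_{Q'}(G\circ\theta)=0$ exactly when
$s_{\theta Q'}(G)=0$. It follows that $s_Q$ takes the value $s\neq0$ on
$G+G\circ\theta+G\circ\theta^2$. This triple is invariant under $\eta$ and
$\theta$, so Lemma~\ref{lem:bounded} yields a nonzero admissible triple.

The operator $(F_i)_i\mapsto(TF_{i+1})_i$ preserves admissibility, and its cube
is the identity. So there is a nonzero admissible triple with
$TF_{i+1}=\zeta F_i$ for all $i$, where $\zeta=\omega^{jq}$ for some $j$. Then
$F_3\neq0$, and $X_1^n$ divides $TF_3-\zeta\lambda F_3$. Thus $\zeta\lambda$ is an
eigenvalue of $P(n)$.

The point $\eta^jQ=Q+\eta^jO$ is attached to $\zeta\lambda$, so it is killed by
$q$, by \eqref{eq:forward}. Then $\eta^jO$ is killed by both $q$ and $3$. Hence
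$\eta^jO=O$ and $\zeta=1$.
\end{proof}

For example, let $q=7$. Doubling on $\EE$ acts on $t=x_2/x_1$ by
$t\mapsto-(2t^3+1)/(t^4+2t)$. Its fixed points come from the points with
$2Q=\theta^jQ$, and these points are killed by $7$. The fixed points are the
roots of
\[
 t^5+2t^3+2t^2+1\equiv(t+1)^3\,(t^2-3t+1)\pmod7.
\]
The last factor is $\chi_2(t)$, as the theorem predicts.

\begin{corollary}\label{cor:CD}
Statements \textup{(C)} and \textup{(D)} hold.
\end{corollary}

\begin{proof}
If $q=3m-1$, then $p\equiv2\pmod3$. Theorem~\ref{thm:third}(a) gives the first
half of each statement. Since $2m-1=q-m$ and $m\leq q/2$, formula \eqref{eq:BC}
gives $\chi_{2m-1}\equiv(t^2-1)^m/(t-1)$. This is the second half of (C).

The matrix in (D) is the principal submatrix of the infinite Pascal matrix with
indices $q-m,\dots,q+m-1$. Reverse the order of the first $m$ indices. By
Lemma~\ref{lem:T} and the congruence
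$\binom{q-1-i+j}j\equiv(-1)^j\binom ij$, the matrix becomes
\[
 \begin{pmatrix}0&LS\\ SL^\top&2P(m)\end{pmatrix}
\]
modulo $p$. By \eqref{eq:inverse}, its characteristic polynomial is
$\det\bigl(t^2I-2tP(m)-P(m)^{-1}\bigr)$. As $-1$ is the only eigenvalue of
$P(m)$, this equals $(t^2+2t+1)^m$.
\end{proof}

\begin{corollary}\label{cor:irr}
If $3n-1$ is prime, then $\chi_n(t)$ is irreducible over $\mathbb Q$.
\end{corollary}

\begin{proof}
Let $p=3n-1$. Then $\chi_n(t-1)\equiv t^n\pmod p$. Up to sign, the constant term
of $\chi_n(t-1)$ is the product \eqref{eq:andrews}. All the factorials in that
product are prime to $p$, and exactly one factor $3i+2$ is divisible by $p$,
namely $p$ itself. Eisenstein's criterion applies.
\end{proof}

\section{Jordan Blocks in Characteristic Two}\label{sec:jordan}

Let $p=2$. By \eqref{eq:BC} and induction, all eigenvalues of $P(n)$ are cube
roots of unity. Since $t^3-1$ has simple roots, $I-P(n)^3$ and $P(n)$ have the
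same block sizes. Every $n\geq2$ can be written as $q-k$ with $0\leq k<q/2$.
The following theorem therefore answers (E) for all $n$. Its proof uses a
bordered matrix of the kind introduced in control theory by
Rosenbrock~\cite{Ros}.

\begin{theorem}\label{thm:jordan}
Let $q$ be a power of $2$, let $0\leq k\leq q/2$, and let $\lambda^3=1$. Let
$s_1,\dots,s_b$ be the sizes of the Jordan blocks of $P(k)$ with eigenvalue
$\lambda^2$. Then the Jordan blocks of $P(q-k)$ with eigenvalue $\lambda$ have
the following sizes:
\begin{itemize}
\item $2s_1-1,\dots,2s_b-1$, if $3k>q$;
\item $2s_1+1,\dots,2s_b+1$, together with $m_\lambda-k-b$ blocks of size $1$,
 if $3k<q$.
\end{itemize}
Here $m_\lambda$ is the multiplicity given in Lemma~\ref{lem:T}(d).
\end{theorem}

\begin{proof}
The matrix $T$ is diagonalizable, which settles the case $k=0$. Let $k\geq1$.
We work over the localization of $\K[t]$ at $u=t+\lambda$, and we write $\sim$
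for equivalence of matrices up to identity summands. The block sizes that we
want are the exponents of $u$ in the Smith form of $tI+P(q-k)$.

Let $\iota$ be the $q\times k$ matrix that includes the last $k$ coordinates.
Its image is the space $U$ of Lemma~\ref{lem:syz}. By Lemma~\ref{lem:T}(c),
\[
 H:=\iota^\top(tI+T)^{-1}\iota=\frac{t^2I+P(k)}{t^3+1},
\]
up to reversing rows and columns. Since $t^2+\lambda^2=u^2$, we get
\begin{equation}\label{eq:smith}
 uH\sim\diag(u^{2s_1},\dots,u^{2s_b}).
\end{equation}

Let $\Pi=I+\lambda^{-1}T+\lambda^{-2}T^2$ be the projection onto the
$\lambda$-eigenspace $V_\lambda$ of $T$, and put $m=m_\lambda$. Let
$M=\Pi\iota\colon\K^k\to V_\lambda$, and let $M'$ be the restriction of
$\iota^\top$ to $V_\lambda$. These two maps have the same rank, because $\Pi$ is
symmetric. The matrix $tI+T$ is invertible on the other two eigenspaces, and
eliminating them gives
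\begin{equation}\label{eq:border}
 tI+P(q-k)\sim\begin{pmatrix}tI+T&\iota\\ \iota^\top&0\end{pmatrix}
 \sim\begin{pmatrix}uI_m&M\\ M'&W\end{pmatrix}.
\end{equation}
Here $W$ has no pole at $u=0$, and $uH=M'M+uW$.

Suppose that $3k>q$. By Lemma~\ref{lem:syz}, $V_\lambda=\Pi U$. So $M$ is
surjective and $M'$ is injective. After constant changes of basis in the two
copies of $\K^k$, we may assume that $M=(I_m\ 0)$ and $M'=M^\top$. Split $W$ into
blocks $W_{ij}$ accordingly. The leading $2m\times2m$ block of the last matrix
in \eqref{eq:border} is invertible, and its Schur complement is
\[
 \Sigma=W_{22}+uW_{21}(I+uW_{11})^{-1}W_{12}.
\]
The leading block $I+uW_{11}$ of $uH$ is also invertible, and its Schur
complement is $u\Sigma$. By \eqref{eq:smith}, the Smith form of $\Sigma$ has the
exponents $2s_i-1$.

Suppose that $3k<q$. By Lemma~\ref{lem:syz}, $M$ is injective, so $M'$ is
surjective. Choose a basis of $V_\lambda$ in which $M=(I_k\ 0)^\top$, and write
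$M'=(M'_1\ M'_2)$. Using the block $I_k$ of $M$ as a pivot turns
\eqref{eq:border} into
\[
 \begin{pmatrix}0&uI_{m-k}\\ uH&M'_2\end{pmatrix}.
\]
Modulo $u$ the lower block row equals $M'$, which has rank $k$. Bring $uH$ to
Smith form and remove its unit pivots. This leaves
\[
 \begin{pmatrix}0&uI_{m-k}\\ \diag(u^{2s_i})&N\end{pmatrix},
\]
where $N$ has $b$ rows and has rank $b$ modulo $u$.

Column operations turn $N$ into $(I_b\ 0)$, and the inverse row operations
restore the scalar block $uI_{m-k}$. The result is the direct sum of $m-k-b$
copies of $(u)$ and of the $b$ matrices
\[
 \begin{pmatrix}0&u\\ u^{2s_i}&1\end{pmatrix}\sim\bigl(u^{2s_i+1}\bigr).\qedhere
\]
\end{proof}

For instance, $3=4-1$ gives one block of size $3$. Then $5=8-3$ gives one block
of size $5$, while $13=16-3$ gives one block of size $7$ and six blocks of
size~$1$.

\section{Some Final Thoughts}

Theorem~\ref{thm:digits} describes the spectrum of a self-similar matrix by
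iterating rational maps. In this respect it resembles spectral decimation on
the Sierpi\'nski gasket~\cite{RT}. Here there are two maps
$-\alpha_d^\pm/\beta_d^\pm$ for each digit $d$, and the same maps serve for all
primes. Theorem~\ref{thm:third} explains why (C) appears for one residue class
of primes modulo $3$: those are the primes at which the Fermat cubic issupersingular.

Two questions are not answered here. For odd $p$ we know the characteristic
polynomial of every $P(n)$, but we have found the Jordan form only for the sizes
in Theorem~\ref{thm:third}. Over $\mathbb Q$, we do not know whether $\chi_n$ is
always irreducible once the factor $t-1$ is removed for odd~$n$.

\end{document}
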